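\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{{\bm g}}
\newcommand{\h}{{\bm h}}
\newcommand{\x}{{\bm x}}
\newcommand{\brho}{{\bm\rho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Parallel Translates of Represented Matroids\\ via Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Fu and Wang proved that the intersection semi-lattice of a parallel translate $\A_{\rho,\g}$ depends only on the stratum of the derived arrangement $\A_{\delta\rho}$ that contains $\g$. We give a short proof by indexing the flats of all translates by the independent sets of the matroid. It rests on one lemma, proved by a one-line computation. The same lemma yields their comparison theorem and decomposition formula for characteristic polynomials. As an application, we determine when the comparison is strict.
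\end{abstract}

\section{Introduction}

We refer to Oxley \cite{Oxley} for matroids and to Stanley \cite{Stanley} for arrangements. Let $\F$ be a field, and let $M$ be the matroid on $[m]=\{1,\ldots,m\}$ represented by vectors $\rho(i)=\brho_i\in\F^n$. Write $r(J)$ for the rank of $J\subseteq[m]$, and $r=r([m])$. Each $\g=(g_1,\ldots,g_m)\in\F^m$ gives a {\bf parallel translate} $\A_{\rho,\g}$, the arrangement in $\F^n$ with members
\[
H_{i,\g}:\quad \brho_i\x=g_i,\qquad i\in[m].
\]

For an arrangement $\A$ in a vector space $V$, the nonempty intersections of its members, together with $V$, form a semi-lattice $L(\A)$ under reverse inclusion. Its M\"obius function $\mu$ defines the {\bf characteristic polynomial}
\[
\chi(\A,t)=\sum_{Z\in L(\A)}\mu(V,Z)\,t^{\dim Z}.
\]
We allow $M$ to have loops. For a loop $i$ the set $H_{i,\g}$ is empty or all of $\F^n$, and in the latter case $\chi(\A_{\rho,\g},t)=0$ by the usual convention.

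Every circuit $I$ of $M$ carries a relation $\sum_{i\in I}c_i\brho_i={\bm 0}$ with all $c_i\ne0$, unique up to scaling. The hyperplanes
\[
H_I=\Big\{\g\in\F^m:\ \sum_{i\in I}c_ig_i=0\Big\}
\]
form the {\bf derived arrangement} $\A_{\delta\rho}$. Its matroid was studied by Longyear \cite{Longyear} in the binary case, and by Crapo \cite{Crapo1984} and Oxley and Wang \cite{OW}. Under the name discriminantal arrangement, it was defined for generic $\rho$ by Manin and Schechtman \cite{MS} in 1989, and without genericity by Bayer and Brandt \cite{BB} in 1997.

For $X\in L(\A_{\delta\rho})$, the restriction $\A_{\delta\rho}/X$ is the arrangement of the hyperplanes $X\cap H_I$ in $X$, where $X\not\subseteq H_I$. We call its complement in $X$ the {\bf stratum} $X^\circ$. The strata partition $\F^m$, and for $\g\in X^\circ$ the definition gives
\begin{equation}\label{stratum}
\g\in H_I\iff X\subseteq H_I.
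\end{equation}
The following three theorems are due to Chen, Fu and Wang \cite{CFW}.

\begin{theorem}[Geometric Characterization]\label{main}
For $X\in L(\A_{\delta\rho})$ and $\g,\h\in X^\circ$, we have
\[
L(\A_{\rho,\g})\cong L(\A_{\rho,\h})\quad\text{and}\quad
\chi(\A_{\rho,\g},t)=\chi(\A_{\rho,\h},t).
\]
\end{theorem}

Write the common characteristic polynomial on $X^\circ$ as
\[
\chi(X,t)=\sum_{k=0}^r(-1)^ka_k(X)\,t^{n-k}.
\]
Over an infinite field no stratum is empty. Over a finite field some may be, so we define $\chi(X,t)$ by passing to the algebraic closure. This is consistent with the definition for nonempty strata, because all the posets and dimensions above are determined by ranks of matrices over $\F$.

\begin{theorem}[Uniform Comparison]\label{comparison}
For $X,Y\in L(\A_{\delta\rho})$ with $X\subseteq Y$, we have $a_k(X)\le a_k(Y)$ for all $0\le k\le r$.
\end{theorem}

\begin{theorem}[Decomposition Formula]\label{decomposition}
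Over every field,
\[
\sum_{X\in L(\A_{\delta\rho})}\chi(X,t)\,\chi(\A_{\delta\rho}/X,t)=t^n(t-1)^m.
\]
If $\F$ has $q$ elements, the terms with $X^\circ=\emptyset$ vanish at $t=q$.
\end{theorem}

For a field with $q$ elements, \cite{CFW} states the formula at $t=q$.

The proof of Theorem~\ref{main} in \cite{CFW} first determines, through two lemmas and a corollary, which subsystems of $\brho_i\x=g_i$ are consistent. Theorem~\ref{comparison} is then deduced from a description of affine circuits and the affine broken circuit theorem \cite{OT}. Theorem~\ref{decomposition} is deduced from the existence of a polynomial-valued valuation and a Fubini theorem for it \cite{ER}. In 2024, Saito \cite[Section 2.2]{Saito} recorded the isomorphism for generic $\rho$ without proof. In 2025, Fu \cite{Fu} revisited the classification through semimatroids, showing that their central sets can be recovered from the circuits.

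Our proof of Theorem~\ref{main} needs no consistency criterion. Independent subsystems are consistent for every $\g$ and already produce all the flats, so only the inclusions between their solution sets need to be compared. The other two theorems follow by summing Whitney's subset expansion in two ways. Section~2 assumes only elementary linear algebra and M\"obius inversion.

Several ingredients are old. Fundamental circuits are used in the consistency arguments of \cite{CFW,Fu}, which are the closest predecessors of Lemma~\ref{key}. The grouping of subsets in the proof of Theorem~\ref{comparison} goes back to Whitney \cite{Whitney} and Crapo \cite{Crapo1969}, and the resulting formula \eqref{count} is a form of the broken circuit theorem. The subspaces $D_J$ in the proof of Theorem~\ref{decomposition} are standard in work on discriminantal arrangements; see \cite{Saito}.

\begin{example}\label{example}
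Over $\mathbb R$, take $\brho_1=\brho_2=(1,0)$, $\brho_3=(0,1)$ and $\brho_4=(1,1)$. The derived arrangement has three hyperplanes,
\[
H_{12}:g_1=g_2,\qquad H_{134}:g_1+g_3=g_4,\qquad H_{234}:g_2+g_3=g_4,
\]
any two of which meet in the same plane $W$. The polynomials are
\[
\begin{array}{c|c|c}
X&\chi(X,t)&\chi(\A_{\delta\rho}/X,t)\\ \hline
\mathbb R^4&t^2-4t+5&t^2(t-1)(t-2)\\
H_{134},\ H_{234}&t^2-4t+4&t^2(t-1)\\
H_{12}&t^2-3t+3&t^2(t-1)\\
W&t^2-3t+2&t^2
\end{array}
\]
The numbers $a_k(X)$ weakly increase under inclusion, and the five products add up to $t^2(t-1)^4$.
\end{example}

\section{Proofs of Main Results}

For $J\subseteq[m]$ put $P_\g(J)=\bigcap_{i\in J}H_{i,\g}$, with $P_\g(\emptyset)=\F^n$. This set is nonempty when $J$ is independent, and it has dimension $n-r(J)$ whenever it is nonempty. A nonempty $P_\g(J)$ therefore equals $P_\g(B)$ for any basis $B$ of $J$, and so
\begin{equation}\label{flats}
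L(\A_{\rho,\g})=\{P_\g(B):\ B\text{ is independent in }M\}.
\end{equation}
If $B$ is independent and $B\cup e$ is dependent, then $B\cup e$ contains a unique circuit. This is the {\bf fundamental circuit} $I(B,e)$, and it contains $e$.

\begin{lemma}\label{key}
Let $B$ be independent and $B\cup e$ dependent. Then $H_{e,\g}$ contains $P_\g(B)$ if $\g\in H_{I(B,e)}$, and is disjoint from $P_\g(B)$ otherwise.
\end{lemma}

\begin{proof}
Let $\sum_{i\in I}c_i\brho_i={\bm 0}$ be the relation on $I=I(B,e)$. Then $c_e\ne0$, and for every $\x\in P_\g(B)$,
\[
\sum_{i\in I}c_ig_i=\sum_{i\in I}c_i(g_i-\brho_i\x)=c_e(g_e-\brho_e\x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every independent set $B$ and every $e\in[m]$,
\[
P_\g(B)\subseteq H_{e,\g}\iff P_\h(B)\subseteq H_{e,\h}.
\]
Indeed, if $e\in B$, both inclusions hold. If $e\notin B$ and $B\cup e$ is independent, both fail by dimension. If $B\cup e$ is dependent, both are equivalent to $X\subseteq H_{I(B,e)}$, by Lemma~\ref{key} and \eqref{stratum}. Letting $e$ run through a second independent set $B'$, we get
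\[
P_\g(B)\subseteq P_\g(B')\iff P_\h(B)\subseteq P_\h(B').
\]
By \eqref{flats}, the map $P_\g(B)\mapsto P_\h(B)$ is thus a well-defined isomorphism from $L(\A_{\rho,\g})$ onto $L(\A_{\rho,\h})$. It preserves dimension, so the characteristic polynomials agree. (The case $B=\emptyset$ shows that the convention $\chi=0$ applies to both translates or to neither.)
\end{proof}

The remaining proofs start from Whitney's expansion
\begin{equation}\label{whitney}
\chi(\A_{\rho,\g},t)=\sum_{J:\,P_\g(J)\ne\emptyset}(-1)^{|J|}\,t^{n-r(J)},
\end{equation}
whose standard proof we recall. If some $H_{i,\g}$ is $\F^n$, the terms for $J\not\ni i$ and $J\cup i$ cancel, and both sides are $0$. Otherwise, for $Z\in L(\A_{\rho,\g})$ put $f(Z)=\sum_{J:\,P_\g(J)=Z}(-1)^{|J|}$. Then $\sum_{Z'\supseteq Z}f(Z')$ is the sum of $(-1)^{|J|}$ over all subsets $J$ of $\{i:Z\subseteq H_{i,\g}\}$, which is $1$ for $Z=\F^n$ and $0$ for all other $Z$. This is the recursion defining $\mu(\F^n,Z)$, so $f(Z)=\mu(\F^n,Z)$ and \eqref{whitney} follows.

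Whenever we choose $\g\in X^\circ$ below, a finite field $\F$ is first replaced by its algebraic closure, as in the definition of $\chi(X,t)$.

\begin{proof}[Proof of Theorem \ref{comparison}]
Scan a set $J\subseteq[m]$ in increasing order, keeping each element that is not spanned by those already kept. The result is a basis of $J$. It equals a given independent set $B$ exactly when $J=B\cup T$ with $T$ a subset of
\[
E(B)=\big\{e\in[m]\smallsetminus B:\ \brho_e\in\operatorname{span}\{\brho_b: b\in B,\ b<e\}\big\}.
\]
Choose $\g\in X^\circ$. By Lemma~\ref{key} and \eqref{stratum}, such a set has $P_\g(B\cup T)\ne\emptyset$ if and only if $T$ is contained in $E_X(B)=\{e\in E(B):X\subseteq H_{I(B,e)}\}$. Grouping the terms of \eqref{whitney} by $B$ gives
\[
\chi(X,t)=\sum_{B\text{ independent}}(-1)^{|B|}\,t^{n-|B|}\sum_{T\subseteq E_X(B)}(-1)^{|T|}.
\]
The inner sum is $1$ if $E_X(B)$ is empty and $0$ otherwise. Hence
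\begin{equation}\label{count}
a_k(X)=\#\{B\text{ independent}:\ |B|=k,\ E_X(B)=\emptyset\}.
\end{equation}
If $X\subseteq Y$, then $E_Y(B)\subseteq E_X(B)$, so every $B$ counted by $a_k(X)$ is counted by $a_k(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
For $J\subseteq[m]$ let $D_J=\{\g:P_\g(J)\ne\emptyset\}$, and choose a basis $B$ of $J$. By Lemma~\ref{key},
\[
D_J=\bigcap_{e\in J\smallsetminus B}H_{I(B,e)}\in L(\A_{\delta\rho}).
\]
The equation of $H_{I(B,e)}$ expresses $g_e$ in terms of the $g_b$ with $b\in B$, so $\dim D_J=m-|J|+r(J)$. By \eqref{stratum}, a vector $\g\in X^\circ$ lies in $D_J$ if and only if $X\subseteq D_J$. Thus \eqref{whitney} reads
\[
\chi(X,t)=\sum_{J:\,X\subseteq D_J}(-1)^{|J|}\,t^{n-r(J)}.
\]
By definition $\chi(\A_{\delta\rho}/X,t)=\sum_{Y\subseteq X}\mu(X,Y)\,t^{\dim Y}$, so M\"obius inversion in $L(\A_{\delta\rho})$ gives
\begin{equation}\label{inversion}
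\sum_{X\subseteq D}\chi(\A_{\delta\rho}/X,t)=t^{\dim D},\qquad D\in L(\A_{\delta\rho}).
\end{equation}
Exchanging the order of summation, we obtain
\begin{align*}
\sum_X\chi(X,t)\,\chi(\A_{\delta\rho}/X,t)
&=\sum_{J\subseteq[m]}(-1)^{|J|}\,t^{n-r(J)}\,t^{\dim D_J}\\
&=\sum_{J\subseteq[m]}(-1)^{|J|}\,t^{n+m-|J|}=t^n(t-1)^m.
\end{align*}
Finally, over a field with $q$ elements we have $\sum_{X\subseteq D}|X^\circ|=q^{\dim D}$ for every $D$. Comparison with \eqref{inversion} gives $\chi(\A_{\delta\rho}/X,q)=|X^\circ|$, which proves the last assertion.
\end{proof}

\section{Applications}

Formula \eqref{count} holds for every ordering of the ground set. A suitable choice of ordering settles the cases of equality in Theorem~\ref{comparison}.

\begin{corollary}\label{strict}
Suppose $M$ has no loops, and let $X\subsetneq Y$ in $L(\A_{\delta\rho})$. Let $s$ be the least size of a circuit $I$ with $X\subseteq H_I$ and $Y\not\subseteq H_I$. Then $a_k(X)=a_k(Y)$ for $0\le k\le s-2$, and $a_k(X)<a_k(Y)$ for $s-1\le k\le r$.
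\end{corollary}

\begin{proof}
Such circuits exist because $X$ is the intersection of the hyperplanes $H_I$ containing it. If $B$ is independent and $|B|\le s-2$, then each $I(B,e)$ has fewer than $s$ elements. Hence $E_X(B)=E_Y(B)$, and \eqref{count} gives the equalities.

Now let $s-1\le k\le r$. Take such a circuit $I$ of size $s$ and an element $e\in I$, and extend $I\smallsetminus e$ to an independent set $B$ of size $k$. Relabel $[m]$ so that the elements outside $B\cup e$ come first, then those of $B$, and $e$ last. Since there are no loops, $E(B)=\{e\}$. As $I(B,e)=I$, we get $E_X(B)=\{e\}$ and $E_Y(B)=\emptyset$. So \eqref{count} counts $B$ for $Y$ but not for $X$, while every set counted for $X$ is counted for $Y$.
\end{proof}

In Example~\ref{example}, the pair $W\subsetneq H_{12}$ has $s=3$ and only $a_2$ changes. The pair $W\subsetneq H_{134}$ has $s=2$, and both $a_1$ and $a_2$ change.

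Since a circuit has at most $r+1$ elements, Corollary~\ref{strict} always gives $a_r(X)<a_r(Y)$. By Zaslavsky's theorem \cite{Zaslavsky}, an arrangement $\A$ in $\mathbb R^n$ has $(-1)^n\chi(\A,-1)$ regions, so a translate with $\g\in X^\circ$ has $\sum_ka_k(X)$ regions. Consequently, for a loopless real representation and $X\subsetneq Y$, a translate from $X^\circ$ has strictly fewer regions than a translate from $Y^\circ$.

\end{document}
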